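\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\bR{\mathbb{R}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\tM{\widetilde M}
\def\dH{\dim_{\rm H}}
\def\dP{\dim_{\rm P}}

\begin{document}

\title[The Lyapunov spectrum without conjugate points]{The Lyapunov spectrum for geodesic flows\\ of surfaces without conjugate points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the dimension and entropy spectra of the Lyapunov exponent for the geodesic flow of a compact surface without conjugate points. In nonpositive curvature this confirms two conjectures of Burns and Gelfert.
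\end{abstract}

\maketitle

\section{Introduction}

Throughout this paper $M$ is a closed connected $C^\infty$ Riemannian surface with negative Euler characteristic and no conjugate points, and $G=\{g^t\}_{t\in\bR}$ is its geodesic flow on $T^1M$. The curvature may take both signs. The derivative of $G$ preserves a line bundle $F^u$, the unstable Green bundle, which we recall in Section~\ref{ss:erg}. This bundle is continuous if the curvature is nonpositive, and more generally if there are no focal points. An example of Ballmann, Brin and Burns~\cite{BBB} shows that it can be discontinuous in our setting.

Our subject is the size of the level sets
\[
\cL(\alpha)=\Big\{v\in T^1M\colon \lim_{t\to\pm\infty}\frac1t\log\|dg^t|_{F^u_v}\|=\alpha\Big\}.
\]
For an invariant probability measure $\mu$, let $h(\mu)$ be its entropy under $g^1$ and $\chi(\mu)$ the integral of the largest Lyapunov exponent. Let $\underline\chi$ and $\overline\chi$ be the infimum and the supremum of $\chi(\mu)$. The geometric pressure and its Legendre--Fenchel conjugate are
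\[
\cP(q)=\sup_\mu\big(h(\mu)-q\chi(\mu)\big),\qquad
\cE(\alpha)=\inf_{q\in\bR}\big(\cP(q)+q\alpha\big).
\]
In nonpositive curvature all of these objects agree with those of~\cite{BG}. We write $\dH$ and $\dP$ for Hausdorff and packing dimension, and $h(Z)$ for Bowen's entropy~\cite{Bow73} of a set $Z$ under $g^1$.

\begin{theorem}\label{main}
For every $\alpha\in[\underline\chi,\overline\chi]$ the set $\cL(\alpha)$ is nonempty, $h(\cL(\alpha))=\cE(\alpha)$, and
\[
\dH\cL(\alpha)=\dP\cL(\alpha)=
\begin{cases}1+2\,\cE(\alpha)/\alpha&\text{if }\alpha>0,\\ 3&\text{if }\alpha=0.\end{cases}
\]
\end{theorem}

Formulas of this kind for uniformly hyperbolic flows are due to Pesin and Sadovskaya~\cite{PS} and to Barreira and Doutor~\cite{BD}. For nonpositive curvature and $\alpha$ in the open interval $(\underline\chi,\overline\chi)$, Burns and Gelfert~\cite[Theorems 1.2 and 1.3]{BG} proved the entropy formula and the inequality $\dH\cL(\alpha)\ge1+2\cE(\alpha)/\alpha$. They conjectured that equality holds, and that $\dH\cL(0)=3$ when the flow is not Anosov. Park and Wang~\cite{PW} carried their results over to surfaces without focal points, again with only a lower bound for the dimension. Assuming nonpositive curvature and an expansive non-Anosov flow, Gelfert~\cite{Gel} found subsets of dimension one in unstable leaves on which the forward exponent vanishes. She left $\dH\cL(0)=3$ as a conjecture, the obstacle being the low regularity of the local product structure.

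Theorem~\ref{main} proves both conjectures, covers the endpoints of the spectrum, and needs no assumption on focal points, expansivity or continuity of $F^u$. In nonpositive curvature it identifies the levels of full dimension. Let $\alpha_1$ be the exponent of the normalized restriction of the Liouville measure to the set of rank 1 vectors.\footnote{According to the recent preprint~\cite{RRW} this set has full measure. We do not use this.}

\begin{corollary}\label{cor}
If the curvature is nonpositive and $G$ is not Anosov, then $\dH\cL(\alpha)=3$ if and only if $0\le\alpha\le\alpha_1$.
\end{corollary}

The upper bounds come from counting geodesic segments along which $F^u$ grows at a nearly constant rate $\alpha$. When $F^u$ is discontinuous, the measures obtained as limits of these segments may have exponent larger than $\alpha$, so the usual variational argument is not enough. The main new step is to show that most of the segments are shadowed with exponential precision by \emph{every} geodesic that passes at bounded distance from their endpoints. They can then be glued together without increasing the exponent.

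For the lower bounds we follow~\cite{BG} in approximating by uniformly hyperbolic sets. A \emph{horseshoe} is a compact, transitive, locally maximal hyperbolic set of topological dimension one; closed orbits are allowed.

\begin{theorem}\label{horse}
{\rm(i)} Any finite union of horseshoes is contained in a topologically mixing horseshoe.

{\rm(ii)} For $\alpha\in[\underline\chi,\overline\chi]$ and $\varepsilon>0$ there is an ergodic measure $\mu$ on a horseshoe with $|\chi(\mu)-\alpha|<\varepsilon$ and $h(\mu)>\cE(\alpha)-\varepsilon$.
\end{theorem}

Lima, Obata and Poletti~\cite{LOP} have shown that ergodic measures of positive entropy are homoclinically related for every transitive geodesic flow of a closed orientable surface. Part~(i) is a variant that includes closed orbits, and like their result it rests on the Sard argument of Buzzi, Crovisier and Sarig~\cite{BCS}. We then construct orbits that pass through infinitely many horseshoes, as in~\cite{GR,Gel}. Treating the past and the future at once allows us to estimate the mass of balls in $T^1M$ directly, with no information about holonomies.

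If $F^u$ is continuous, $\cL(\alpha)$ is empty for $\alpha\notin[\underline\chi,\overline\chi]$, so Theorem~\ref{main} describes all level sets. In general we do not know whether $\cL(\alpha)$ is empty for $0\le\alpha<\underline\chi$. We show that it has zero entropy, and dimension at most one if $\alpha>0$.

Section~\ref{s:2} contains preliminaries. The counting argument is in Section~\ref{s:3}, and Theorem~\ref{horse} is proved in Section~\ref{s:4}. Section~\ref{s:5} constructs large subsets of $\cL(\alpha)$, and Section~\ref{s:6} completes the proofs of Theorem~\ref{main} and Corollary~\ref{cor}.

\section{Preliminaries}\label{s:2}

The letter $C$ denotes constants that may change from line to line. They depend only on $M$, and on a radius $R$ when one has been given. Balls are closed.

\subsection{Geometry}

Let $\tM$ be the universal cover and $\Gamma$ the deck group. Fix $o\in\tM$, and put $|a|=d(o,ao)$ for $a\in\Gamma$ and $\Delta=\operatorname{diam}M$. Geodesics have unit speed, $\gamma_v$ is the geodesic tangent to $v$, and a \emph{line} is a complete geodesic in $\tM$. We use three classical facts~\cite{Mor,Gre,Ebe72}; see also~\cite{CKW}.
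\begin{enumerate}
\item[(G1)] The exponential maps of $\tM$ are diffeomorphisms. Lines minimize distance, distinct lines meet at most once, and each line divides $\tM$ into two sides.
\item[(G2)] $\tM$ is Gromov hyperbolic and $\overline M=\tM\cup\partial\tM$ is a closed disc. Every line has two distinct endpoints, and any two distinct points of $\partial\tM$ are joined by a line. For each $R$ there is $R'$ such that two lines that are $R$-close at times $0$ and $T$ are $R'$-close at all times in $[0,T]$.
\item[(G3)] Distinct lines with a common endpoint are disjoint.
\end{enumerate}

We give $T^1M$ the Sasaki metric and set $d_T(v,w)=\max_{0\le t\le T}d(g^tv,g^tw)$. The balls of $d_T$ are the Bowen balls $B^+_T(v,r)$; those for $G^{-1}$ are written $B^-_T(v,r)$. Fix $\rho<1$ much smaller than the injectivity radii of $M$ and $T^1M$. Then Bowen balls of radius $\rho$ lift to Bowen balls in $T^1\tM$.

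\begin{lemma}\label{close}
Let $c,c'$ be lines, $I$ an interval of length at least $1$, and $\eta>0$ small. If $c'$ meets $B(c(t),\eta)$ for each $t\in I$, then $c'$ can be parametrized so that $d(\dot c(t),\dot c'(t))\le C\eta$ on $I$.
\end{lemma}

\begin{proof}
We may take $I=[t_0,t_1]$. Choose $\sigma(t)$ with $c'(\sigma(t))\in B(c(t),\eta)$, and parametrize $c'$ so that $\sigma(t_0)=t_0<\sigma(t_1)$. Both lines minimize, so $|\sigma(t)-\sigma(s)|$ differs from $|t-s|$ by at most $2\eta$. Taking $s=t_0$ and $s=t_1$ gives $|\sigma(t)-t|\le4\eta$, hence $d(c(t),c'(t))\le5\eta$. The tangent vector of a segment of length about $1/2$ is a Lipschitz function of its endpoints, and the lemma follows.
\end{proof}

For small $\eta$ fix a $\Gamma$-invariant, $\eta/4$-dense set $Q_\eta\subset\tM$ with at most $C\eta^{-2}$ points in each unit ball. If $x$ lies on a line $c$, then $B(x,\eta)$ contains points of $Q_\eta$ strictly on each side of $c$. Since balls are connected, we obtain the following principle.
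\begin{itemize}
\item[$(*)$] Let $c_s$, $0\le s\le1$, be a continuous family of lines and $x\in c_0$. Suppose that no point of $(Q_\eta\cap B(x,\eta))\setminus c_0$ lies on any $c_s$ with $s<1$. Then $c_1$ meets $B(x,\eta)$.
\end{itemize}

The next lemma bounds local complexity by means of the crossing property, an idea also found in~\cite{GKOS}.

\begin{lemma}\label{cover}
Let $x,y\in\tM$, $R>0$, $T\ge1$ and $0<\eta<1$. The set of $v\in T^1\tM$ with $\gamma_v(0)\in B(x,R)$ and $\gamma_v(T)\in B(y,R)$ is covered by $CT^2\eta^{-5}$ sets of $d_T$-diameter at most $\eta$.
\end{lemma}

\begin{proof}
We may assume that $\eta$ is small. Let $Q$ consist of the points of $Q_\eta$ within $\eta$ of one of the segments $\gamma_v([0,T])$. By (G2), $\#Q\le CT\eta^{-2}$. Given $v$, move $\gamma_v$ continuously until it first contains a point of $Q$. Then rotate it about that point until it first contains a second one. (Either move may be trivial.) By $(*)$ the resulting line meets $B(\gamma_v(t),\eta)$ for all $t\in[0,T]$. By Lemma~\ref{close} it has a tangent vector $w$, based in $B(x,R+1)$, with $d_T(v,w)\le C\eta$.

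There are at most $(\#Q)^2$ such oriented lines. On each of them $w$ is confined to a time interval of length $2R+2$, which we cut into pieces of length $\eta$. This gives $CT^2\eta^{-5}$ sets of diameter $C\eta$, and we replace $\eta$ by $\eta/C$.
\end{proof}

\subsection{Ergodic theory}\label{ss:erg}

Orthogonal Jacobi fields along $\gamma_v$ correspond to solutions of $y''+Ky=0$, where $K$ is the curvature. On the plane orthogonal to the flow, $dg^t_v$ is the map $(y,y')(0)\mapsto(y,y')(t)$. It has determinant one, so its norm equals that of its inverse and that of $dg^t_v$.

Let $u_n(v)=y'(0)/y(0)$ for a nonzero solution vanishing at time $-n$. The continuous functions $u_n$ decrease to a bounded function $u$, which is therefore upper semicontinuous. The Green bundle $F^u$ is the line $y'=uy$, and
\[
j(t)=\exp\int_0^tu(g^sv)\,ds
\]
is, up to a factor, the only positive solution with $\int_{-\infty}^0j^{-2}=\infty$; see~\cite{Gre,Ebe73}. Thus $v\in\cL(\alpha)$ exactly when the forward and backward Birkhoff averages of $u$ equal $\alpha$, and divergence of the integral forces $\alpha\ge0$.

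If $y''+Ky=f$ and $z=y'-uy$, then
\begin{equation}\label{tri}
(jz)'=jf,\qquad (y/j)'=z/j.
\end{equation}
For $f=0$ this says that, in the coordinates $(y,z)$, the derivative of the flow from time $s$ to time $t$ is triangular with entries
\begin{equation}\label{entries}
\frac{j(t)}{j(s)},\qquad\frac{j(s)}{j(t)},\qquad\int_s^t\frac{j(t)j(s)}{j(r)^2}\,dr.
\end{equation}
It follows that $\chi(\mu)=\int u\,d\mu$, so $\chi$ is affine and upper semicontinuous.

On a hyperbolic set $F^u$ is the unstable direction, because $j$ cannot grow exponentially in the past. The same is true at almost every vector with positive exponent, for any invariant measure. In particular the unstable direction is not vertical at such vectors, and by the symmetry $v\mapsto-v$ neither is the stable one.

\begin{lemma}\label{gron}
There is $C_0$ with the following property. Let $T\ge1$, let $S$ be nondecreasing with $S(0)=0$, and suppose that
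\[
\Big|\int_s^tu(g^rv)\,dr-S(t)+S(s)\Big|\le b\qquad(0\le s\le t\le T).
\]
Put $\Theta=C_0Te^{2b}$ and let $0<\eta\le(C_0T\Theta)^{-1}$.
\begin{enumerate}
\item[(a)] If $d_T(v,w)\le\eta$, then $\|dg^t_w\|\le3\Theta e^{S(t)}$ for $0\le t\le T$.
\item[(b)] If $d(v,w)\le\eta e^{-S(T)}/(4\Theta)$, then $d_T(v,w)\le\eta$.
\end{enumerate}
Under the corresponding hypothesis on $[-T,0]$, the same holds in backward time.
\end{lemma}

\begin{proof}
By~\eqref{entries}, $\|dg^{t-s}_{g^sv}\|\le\Theta e^{S(t)-S(s)}$. In (a) the curvatures along the two geodesics differ by at most $C\eta$. Variation of constants shows that $m(t)=e^{-S(t)}\|dg^t_w\|$ satisfies $m(t)\le\Theta+C\eta\Theta\int_0^tm$, and Gronwall's inequality gives (a).

For (b), let $t\le T$ be maximal such that the whole ball in question lies in $B^+_t(v,\eta)$. By the estimate just made, applied on $[0,t]$, and the mean value inequality, the ball lies in $B^+_t(v,3\eta/4)$. Hence $t=T$. The backward statement has the same proof.
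\end{proof}

Fix $\alpha\ge0$. A geodesic segment $c$ of length $T$ is \emph{$\delta$-tempered} if
\[
\Big|\int_s^tu(\dot c(r))\,dr-\alpha(t-s)\Big|\le\delta T
\]
for all $s\le t$ in its domain. If $v\in\cL(\alpha)$ and $\delta>0$, then $\gamma_v|_{[0,T]}$ and $\gamma_v|_{[-T,T]}$ are $\delta$-tempered for all large $T$.

\begin{lemma}\label{thin}
Let $\alpha,\delta>0$ and let $T$ be large in terms of $\alpha$ and $\delta$. Suppose that $\gamma_v|_{[-T,T]}$ is $\delta$-tempered and that $d(g^tv,g^tw)\le e^{-6\delta T}$ for $|t|\le T$. Then $w$ is within $Ce^{-\alpha(T-1)}$ of $g^{[-1,1]}v$.
\end{lemma}

\begin{proof}
Put $\Theta=e^{2\delta T}$, $\eta=\Theta^{-3}$ and $T'=T-1$. In Fermi coordinates along $\gamma_v$, the geodesic $\gamma_w$ is the graph of a function $y$ on $[-T',T']$ with $|y|+|y'|\le C\eta$. The geodesic equation reads $y''+Ky=f$ with $|f|\le C(y^2+y'^2)\le C\eta(|y|+|z|)$. By~\eqref{tri},
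\begin{align*}
z(t)&=\frac{j(-T')}{j(t)}z(-T')+\int_{-T'}^t\frac{j(s)}{j(t)}f(s)\,ds,\\
y(t)&=\frac{j(t)}{j(T')}y(T')-\int_t^{T'}\frac{j(t)}{j(s)}z(s)\,ds.
\end{align*}
Let $\omega(t)=e^{-\alpha(T'-|t|)}$ and $m=\max(|y|+|z|)/\omega$. We have $j(s)/j(t)\le\Theta e^{-\alpha(t-s)}$ for $s\le t$, and $e^{-\alpha|t-s|}\omega(s)\le\omega(t)$ for all $s,t$. The first formula gives $|z|\le CT\Theta\eta(1+m)\omega$, and then the second gives $m\le CT^2\Theta^2\eta(1+m)$. For large $T$ this forces $m\le1$. Hence $|y(0)|+|y'(0)|\le Ce^{-\alpha T'}$.
\end{proof}

\subsection{Entropy and pressure}

Let $\cC\subset\bR^2$ be the closure of the set of pairs $(\chi(\mu),h)$ with $\mu$ invariant and $0\le h\le h(\mu)$. This set is compact and convex, it projects onto $[\underline\chi,\overline\chi]$, and $\cP(q)$ is the maximum of $h-q\beta$ over $(\beta,h)\in\cC$. Its upper boundary is concave and upper semicontinuous, so Fenchel duality gives
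\begin{equation}\label{dual}
\cE(\alpha)=\max\{h\colon(\alpha,h)\in\cC\}\qquad(\underline\chi\le\alpha\le\overline\chi).
\end{equation}
We will use Ruelle's inequality $h(\mu)\le\chi(\mu)$, which gives $0\le\cE(\alpha)\le\alpha$ on this interval, and Pesin's formula, by which the Liouville measure has $h=\chi$; see~\cite{BP}.

\section{Counting tempered segments}\label{s:3}

Fix $\alpha\ge0$. Let $\cA(\delta,T)$ be the set of $a\in\Gamma$ for which some $\delta$-tempered segment of length $T$ runs from $B(o,\Delta)$ to $B(ao,\Delta)$. Put
\[
H_\delta=\limsup_{T\to\infty}\frac1T\log\#\cA(\delta,T),\qquad H(\alpha)=\inf_{\delta>0}H_\delta=\lim_{\delta\to0}H_\delta .
\]
The aim of this section is the following result.

\begin{proposition}\label{count}
If $H(\alpha)>0$, then $(\alpha,H(\alpha))\in\cC$.
\end{proposition}

\subsection{Gluing tubes}

Given $R$, the \emph{tube} $U(a)$ of $a\in\Gamma$ is the set of geodesic segments from $B(o,R)$ to $B(ao,R)$. For a finite set $\cA\subset\Gamma$ of elements with $|a|>2R$, let $X(\cA)\subset T^1M$ consist of the vectors whose geodesic is a concatenation of projections of segments in $\bigcup_{a\in\cA}U(a)$. This set is compact and invariant. The next lemma is a form of the coarse specification property used in~\cite{CKW}.

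\begin{lemma}\label{glue}
There are $R\ge\Delta$ and $C_1\ge1$ such that, if $T\ge C_1$ and $\cA\subset\Gamma$ is a nonempty set with $\big||a|-T\big|\le2\Delta$ for all $a\in\cA$, then
\[
h(X(\cA))\ge\frac{\log(\#\cA/C_1)}{T+C_1}.
\]
\end{lemma}

\begin{proof}
The group $\Gamma$ fixes no point of $\overline M$. So for each $(\xi,\zeta)\in\overline M\times\overline M$ there are $f\in\Gamma$ and closed neighborhoods $V$ of $\xi$ and $W$ of $\zeta$ with $fV\cap W=\emptyset$. The Gromov products at $o$ between points of $fV\cap\tM$ and $W\cap\tM$ are then bounded. Finitely many of the sets $V\times W$ cover $\overline M\times\overline M$. Hence there are a triple $(V,W,f)$ from a fixed finite list and a set $\cB\subset\cA$ with $\#\cB\ge\#\cA/C$ such that $ao\in V$ and $a^{-1}o\in W$ for all $a\in\cB$.

Given $(a_n)\in\cB^{\mathbb Z}$, define $b_0=\mathrm{id}$, $b_n=b_{n-1}fa_n$ and $x_n=b_no$. The Gromov products
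\[
(x_{n-1}\cdot x_{n+1})_{x_n}=(a_n^{-1}f^{-1}o\cdot fa_{n+1}o)_o
\]
are bounded by a constant, and $|d(x_{n-1},x_n)-T|\le C$. By the local-to-global principle for broken geodesics in hyperbolic spaces~\cite[Chapter 5]{GH}, there is a constant $R_0\ge\Delta$ such that, for large $T$, some line $c$ passes within $R_0$ of all the $x_n$, in order. Let $R=R_0+\max|f|$. The piece of $c$ between $x_{n-1}$ and $x_n$ is the image under $b_{n-1}f$ of a segment in $U(a_n)$. So $c$ projects into $X(\cA)$.

Parametrize $c$ so that $c(s_n)\in B(x_n,R_0)$, with $s_0=0$. Then $s_n\le n(T+C)$. Suppose that a second sequence first differs from $(a_n)_{n\ge1}$ at the index $i$. Since lines minimize, $|s_{i-1}-s'_{i-1}|\le4R_0$, and so $|s_i-s_i'|\le C$. Therefore $d(c(s_i),c'(s_i))\ge d(a_io,a_i'o)-C$. After shrinking $\cB$ by another constant factor, we may assume that this exceeds $1$.

We obtain $(\#\cB)^n$ lines that start in $B(o,R_0)$ and are pairwise $1$-separated by time $n(T+C)$. A Bowen ball of radius $\rho$ has at most $C$ lifts starting near $o$, and each lift contains at most one of these lines. The entropy bound follows.
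\end{proof}

From now on $R$ is the constant of Lemma~\ref{glue}.

\subsection{Most tubes are narrow}

Pairs of distant balls grow in number like a product. Those seen along a line through a given point grow only like a sum.

\begin{lemma}\label{pairs}
Let $p\in B(o,\Delta+2)$ and $t_1,t_2>R+3\Delta+2$. For $i=1,2$ let $\cB_i\subset\Gamma$ satisfy $\big||b|-t_i\big|\le2\Delta$ for $b\in\cB_i$. There are at most $C(\#\cB_1+\#\cB_2)$ pairs $(b_1,b_2)\in\cB_1\times\cB_2$ for which a line through $p$ meets both $B(b_1o,R)$ and $B(b_2o,R)$.
\end{lemma}

\begin{proof}
The unoriented lines through $p$ form a circle. Those that meet $B(bo,R)$ form a closed connected subset $I(b)$, since this ball is compact and connected and does not contain $p$. A line belongs to at most $C$ of the sets $I(b)$ with $b\in\cB_i$, because $bo$ must be within a bounded distance of one of the two points of the line at distance $t_i$ from $p$.

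Orient the circle and mark the initial point of each arc $I(b)$, or any point if $I(b)$ is the whole circle. When two of these sets intersect, one contains the marked point of the other. Each marked point accounts for at most $C$ pairs.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{count}]
Write $H=H(\alpha)$. By convexity it suffices to find points $(\alpha',H)$ and $(\alpha'',H)$ in $\cC$ with $\alpha'\le\alpha\le\alpha''$.

\smallskip\noindent\textbf{Step 1: larger exponents.}
Choose a $\delta$-tempered segment for each $a\in\cA(\delta,T)$. A Bowen ball of radius $\rho$ contains the initial vectors of at most $C$ of them. So at least $\#\cA(\delta,T)/C$ of these vectors form a $\rho$-separated set for $d_T$. Average the length measures on the corresponding orbit segments, and take a limit $\mu$ along a sequence of times $T$ that realizes $H_\delta$. The standard proof of the variational principle~\cite[Theorem 8.6]{Wal} gives $h(\mu)\ge H_\delta\ge H$. Upper semicontinuity of $u$ gives $\chi(\mu)\ge\alpha-\delta$. Letting $\delta\to0$ produces $\alpha''$.

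\smallskip\noindent\textbf{Step 2: few tubes are wide.}
Fix $\kappa\in(0,1/4)$ and put $\varepsilon=\kappa H/10$. Choose $\delta_0\in(0,1)$ such that
\begin{equation}\label{growth}
\#\cA(\delta_0,t)\le e^{(H+\varepsilon)t}\quad\text{for all large }t.
\end{equation}
Let $\delta=\min(\kappa\delta_0,\varepsilon)$. There are arbitrarily large $T$ with $\#\cA(\delta,T)\ge e^{(H-\varepsilon)T}$. Take such a $T$, and set $\eta=e^{-3\delta T}$ and $I=[\kappa T,(1-\kappa)T]$. For each $a\in\cA(\delta,T)$ fix a $\delta$-tempered segment $c_a\colon[0,T]\to\tM$ from $B(o,\Delta)$ to $B(ao,\Delta)$. Call $a$ \emph{wide} if some point of $Q_\eta$ within $\eta$ of $c_a(I)$ lies on a line that extends a segment in $U(a)$.

Suppose that $a$ is wide and that $p$ is such a point. Choose an integer $t\in I$ with $d(p,c_a(t))\le2$, and $b\in\Gamma$ with $c_a(t)\in B(bo,\Delta)$. The two pieces into which $t$ cuts $c_a$ have length at least $\kappa T$, so they are $\delta_0$-tempered. Hence
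\[
b\in\cA(\delta_0,t),\qquad b'=b^{-1}a\in\cA(\delta_0,T-t).
\]
The point $b^{-1}p$ belongs to $Q_\eta\cap B(o,\Delta+2)$, and a line through it meets both $B(b^{-1}o,R)$ and $B(b'o,R)$. There are at most $T$ choices of $t$ and $C\eta^{-2}$ choices of $b^{-1}p$, and the pair $(b^{-1},b')$ determines $a$. By Lemma~\ref{pairs} and~\eqref{growth}, the number of wide elements is at most
\[
CT\eta^{-2}e^{(H+\varepsilon)(1-\kappa)T}\le CTe^{(H-3\varepsilon)T}.
\]
For large $T$ the set $\cA'$ of elements that are not wide therefore has $\#\cA'\ge\frac12e^{(H-\varepsilon)T}$.

\smallskip\noindent\textbf{Step 3: smaller exponents.}
Let $a\in\cA'$ and $c\in U(a)$. Deform $c_a$ to $c$ inside $U(a)$ by moving the endpoints in their balls. By $(*)$, the line through $c$ meets $B(c_a(t),\eta)$ for every $t\in I$. By Lemma~\ref{close} it contains a segment $c^*$ whose tangent vectors are $C\eta$-close to those of $c_a|_I$. Since $T$ is large, Lemma~\ref{gron}(a) applies with $S(t)=\alpha t$ and $b=\delta T$. It bounds the derivative of the flow along $c^*$ by $CTe^{(\alpha+2\delta)T}$.

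The endpoints of $c^*$ and $c$ lie on the same line, and corresponding endpoints are at most $\kappa T+C$ apart. Since $\delta\le\kappa$, the derivative of the flow along the whole of $c$ has norm at most $e^{(\alpha+C\kappa)T}$. The length of $c$ is at least $T-C$. By submultiplicativity, every invariant measure $\mu$ on $X(\cA')$ satisfies
\[
\chi(\mu)\le(\alpha+C\kappa)\frac{T}{T-C}.
\]
By Lemma~\ref{glue} and the variational principle, one of these measures has $h(\mu)\ge H-2\varepsilon$ if $T$ is large. Letting $T\to\infty$ and then $\kappa\to0$ produces $\alpha'$.
\end{proof}

\section{Uniformly hyperbolic subsystems}\label{s:4}

We write $W^{0s}$ and $W^{0u}$ for weak stable and weak unstable manifolds. Three known results about smooth flows without fixed points on closed three-manifolds will be used.
\begin{enumerate}
\item[(H1)] If $\mu$ is ergodic and hyperbolic and $\varepsilon>0$, some invariant measure $\nu$ on a horseshoe has $h(\nu)>h(\mu)-\varepsilon$ and $|\chi(\nu)-\chi(\mu)|<\varepsilon$. This is Katok's theorem \cite[Supplement S.5]{KH}; for flows see \cite{Kat,LY} and \cite[Proposition 6.1]{BG}.
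\item[(H2)] A compact chain transitive hyperbolic set of dimension one is contained in a horseshoe. This is Anosov's extension theorem~\cite{Ano} combined with spectral decomposition. The proof for flows in \cite[Proposition 4.3]{BG} uses only hyperbolicity and the dimension.
\item[(H3)] A horseshoe is either mixing or a suspension with constant roof. If it is mixing, then for each $e>0$ there is $\tau$ such that any three of its orbit segments, placed on time intervals with gaps $\tau$, are $e$-shadowed by one of its orbits~\cite{Bow72}.
\end{enumerate}

\subsection{A single homoclinic class}

Call $v$ \emph{rigid} if no other line has the same endpoints as a lift of $\gamma_v$.

\begin{lemma}\label{rigid}
Vectors in a hyperbolic set are rigid. For any invariant measure, almost every vector with positive exponent is rigid.
\end{lemma}

\begin{proof}
In both cases $v$ has $C^1$ local weak stable and unstable manifolds (see~\cite{BP} for the second case). They are transverse, so near $v$ they meet only along the orbit of $v$. The stable and unstable directions are not vertical, so both manifolds are graphs over a neighborhood of the footpoint of $v$.

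Lift to $\tM$ and suppose that a second line has the same endpoints as $\gamma_v$. By (G3) the two lines bound a strip. Choose $p$ inside the strip and near the footpoint of $v$, and let $c_s$ and $c_u$ be the lines through $p$ given by the two graphs. Each shares an endpoint with the edges of the strip. By (G3) each stays inside the strip, and so shares both endpoints. As $c_s$ and $c_u$ meet, (G3) gives $c_s=c_u$. The two manifolds then intersect off the orbit of $v$, a contradiction.
\end{proof}

\begin{lemma}\label{asym}
If $v$ lies in a compact hyperbolic set, and lifts of $\gamma_v$ and $\gamma_w$ have the same forward endpoint, then $w\in W^{0s}(v)$. The same holds for backward endpoints and $W^{0u}$.
\end{lemma}

\begin{proof}
The two lifts remain at bounded distance in the future. Any limit of the pairs $(g^tv,g^tw)$ modulo $\Gamma$, as $t\to\infty$, gives two lines with the same endpoints, the first of which is rigid. So the distance from $\gamma_v(t)$ to the line $\gamma_w$ tends to $0$. Lemma~\ref{close} and the stable manifold theorem give the claim.
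\end{proof}

The following is a special case of the Sard lemma of \cite[Theorem 4.2]{BCS}. We include the short proof.

\begin{lemma}\label{sard}
Let $f_\theta\colon[-1,1]\to\bR$, $\theta\in\Sigma\subset\bR$, be bounded in $C^r$ for every $r$. Suppose that $|f_\theta(x)-f_{\theta'}(x)|$ is comparable to $|\theta-\theta'|$, uniformly in $x,\theta,\theta'$. Let $\phi$ be smooth on a compact subinterval. Then the set of $\theta$ for which the graphs of $\phi$ and $f_\theta$ have a tangency has Hausdorff dimension zero.
\end{lemma}

\begin{proof}
Let $X$ be the set of $x$ at which a tangency occurs, and let $\theta(x)$ be the corresponding parameter. Suppose that $\phi-f_{\theta(x_0)}$ vanishes to finite order $m$ at $x_0\in X$. For $x\in X$ near $x_0$, the function $\psi=f_{\theta(x)}-f_{\theta(x_0)}$ has $\|\psi\|_\infty$ comparable to $|x-x_0|^m$ and $|\psi'(x)|$ comparable to $|x-x_0|^{m-1}$. For $r>m$, the interpolation inequality $\|\psi'\|_\infty\le C_r\|\psi\|_\infty^{1-1/r}$ shows that $x_0$ is isolated in $X$. So there are only countably many such points.

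At every other $x_0\in X$, Taylor's formula gives $|\theta(x)-\theta(x_0)|\le C_r|x-x_0|^r$ for all $x\in X$, with $C_r$ independent of $x_0$. The image of these points under $\theta$ has dimension at most $1/r$ for each $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{horse}{\rm(i)}]
The flow has positive entropy, by Lemma~\ref{glue} and the exponential growth of $\Gamma$. By Ruelle's inequality and (H1) there is a horseshoe of positive entropy. By induction it suffices to show that if $\Lambda,\Lambda'$ are horseshoes and $h(\Lambda')>0$, then $\Lambda\cup\Lambda'$ lies in a mixing horseshoe.

Let $\cO\subset\Lambda$ be a closed orbit. By (G2) and Lemma~\ref{asym}, $W^{0u}(\cO)$ meets $W^{0s}(v)$ for every $v\in\Lambda'$. It therefore meets the local weak stable manifold of $g^nv$ for some integer $n=n(v)$. The intersection of $\Lambda'$ with one of its unstable arcs has positive Hausdorff dimension. By countable stability of dimension there is a set $\Sigma\subset\Lambda'$ of positive dimension, contained in a very short unstable arc, such that $W^{0u}(\cO)$ meets the local weak stable manifold of each point of $\Sigma$.

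In a cross section these manifolds are graphs as in Lemma~\ref{sard}. They have uniform $C^r$ bounds because $G$ is $C^\infty$, and their holonomies are bi-Lipschitz by bounded distortion in the one-dimensional unstable direction~\cite[Appendix 1]{PT}. The trace of $W^{0u}(\cO)$ is a countable union of smooth arcs, and near a tangency each arc is a graph. By Lemma~\ref{sard}, $W^{0u}(\cO)$ meets some weak stable manifold of $\Lambda'$ transversally. Reversing time gives a transverse connection in the other direction. The union of $\Lambda$, $\Lambda'$ and the two connecting orbits is compact, hyperbolic, chain transitive and one-dimensional. By (H2) it lies in a horseshoe, which has positive entropy.

If this horseshoe were a suspension with constant roof, it would contain the vertices of small closed quadrilaterals whose sides are strong stable and strong unstable arcs. The invariant contact form vanishes on such arcs. By Stokes' theorem, the projection of the quadrilateral along the flow to a cross section would bound zero area. This is impossible for a simple closed curve, so the horseshoe is mixing by (H3).
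\end{proof}

\subsection{Approximating by measures on horseshoes}

Katok's theorem does not apply to measures with exponent zero, so we treat them separately.

\begin{lemma}\label{zero}
If an ergodic measure $\mu$ has $\chi(\mu)=0$, then there are ergodic hyperbolic measures with arbitrarily small exponent.
\end{lemma}

\begin{proof}
Let $v$ be generic for $\mu$, and let $c_T$ be a lift of $\gamma_v|_{[0,T]}$ that starts in $B(o,\Delta)$. Fix an integer $N>C_1$. The circle of radius $T$ about $o$ is connected and has diameter $2T$. So for large $T$ there are distinct $a_1,\dots,a_N\in\Gamma$ with $\big||a_i|-T\big|\le\Delta$ and $d(a_io,c_T(T))\le C$. By Lemma~\ref{glue}, $X(\{a_1,\dots,a_N\})$ carries an ergodic measure $\nu_T$ of positive entropy, which is hyperbolic. By (G2) there is $R'$, independent of $T$, such that each segment in $U(a_i)$ stays within $R'$ of $c_T$ at equal times.

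We claim that $\chi(\nu_T)\to0$. If not, upper semicontinuity gives a limit $\nu$ of a subsequence with $\chi(\nu)>0$. By Lemma~\ref{rigid} there is a compact set $Y$ of rigid vectors with positive exponent such that $\nu(Y)>0$. The compact set $g^{[-R',R']}Y$ is $\mu$-null, so it has an open neighborhood $O$ with $\mu(\overline O)<\nu(Y)$.

By rigidity and compactness there are an open set $O'\supset Y$ and $\ell>0$ with the following property: if $w\in O'$, and lifts of $\gamma_w$ and $\gamma_{w'}$ are $R'$-close at all times in $[-\ell,\ell]$, then $w'\in O$. Applying this to each of the segments that make up a $\nu_T$-typical geodesic gives
\[
\nu_T(O')\le\frac1T\operatorname{Leb}\{t\in[0,T]\colon g^tv\in O\}+\frac{C(\ell+1)}T.
\]
In the limit, $\nu(Y)\le\nu(O')\le\mu(\overline O)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{horse}{\rm(ii)}]
Define $\cC_0\subset\cC$ in the same way as $\cC$, using only invariant measures on horseshoes. By part~(i), $\cC_0$ is convex. It contains $(\chi(\mu),h(\mu))$ for every ergodic $\mu$: this is (H1) if $\chi(\mu)>0$, and it follows from Lemma~\ref{zero}, (H1) and Ruelle's inequality if $\chi(\mu)=0$. Ergodic decomposition now gives $\cC_0=\cC$. By~\eqref{dual} there is a measure with the required properties, except perhaps ergodicity, on some horseshoe $\Lambda$.

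The function $u$ is H\"older continuous on $\Lambda$. By~\cite{BR} the potentials $-qu|_\Lambda$ have unique ergodic equilibrium states. Their exponents fill the interior of the interval of exponents of measures on $\Lambda$, and each has maximal entropy among the measures on $\Lambda$ with its exponent. This maximal entropy is a concave function of the exponent, so its value at an endpoint is at most its limit from the interior. Hence one of the equilibrium states has the required properties. If the interval is a single point, we use the measure of maximal entropy of $\Lambda$.
\end{proof}

\section{Bridging between horseshoes}\label{s:5}

The construction in this section is a two-sided version of the concatenations in~\cite{TV,GR,Gel}.

\begin{proposition}\label{bridge}
Let $\mu_k$, $k\ge1$, be ergodic measures on horseshoes, with exponents $\chi_k$ and entropies $h_k$. Suppose that $\chi_k\to\alpha$ and $\liminf h_k/\chi_k\ge D\ge0$. Then $\cL(\alpha)\ne\emptyset$, $h(\cL(\alpha))\ge\alpha D$, and $\dH\cL(\alpha)\ge1+2D$.
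\end{proposition}

\begin{proof}
By Theorem~\ref{horse}(i) we may assume that $\mu_k$ is supported on $\Lambda_k$, where $\Lambda_1\subset\Lambda_2\subset\cdots$ are mixing horseshoes.

\smallskip\noindent\textbf{Step 1: choice of constants.}
Put $\varepsilon_k=\chi_k/k$. There are compact sets $Y_k\subset\Lambda_k$ with $\mu_k(Y_k)\ge1/2$, and constants $N_k\ge1$, such that
\begin{align}
\Big|\int_0^tu(g^sx)\,ds-\chi_kt\Big|&\le\varepsilon_k|t|+N_k&&(x\in Y_k,\ t\in\bR),\label{birk}\\
\mu_k\big(Y_k\cap B^\pm_t(y,\rho)\big)&\le e^{N_k-(h_k-\varepsilon_k)t}&&(y\in T^1M,\ t\ge0).\label{bk}
\end{align}
The first estimate comes from Birkhoff's theorem. For the second, the Brin--Katok theorem~\cite{BK} gives such a bound, with $\varepsilon_k/2$ in place of $\varepsilon_k$, for Bowen balls of some small radius centered in $Y_k$. Lemma~\ref{cover} passes to the radius $\rho$ at the cost of a factor polynomial in $t$.

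Choose $e_k\le2^{-k-2}\rho$ so small that $u$ differs by at most $2^{-k}\min_{i\le k}\varepsilon_i$ at any two points of $\Lambda_k$ that are $e_k$-close. Let $\tau_k$ be the gap given by (H3) for $\Lambda_k$ and $e_k$. Set $t_0=0$ and $s_k=t_{k-1}+\tau_k$, choosing $t_k>s_k$ inductively so that
\[
\chi_kt_k\ge k\,(t_{k-1}+\tau_k+\tau_{k+1}+N_k+N_{k+1}),\qquad
t_k\ge\max(\chi_k^{-2},\chi_{k+1}^{-2}).
\]
Let $S$ be the continuous odd function with slope $\chi_k$ on $[t_{k-1},t_k]$. Then $S(T)/T\to\alpha$. For large $k$ and $T\in[t_{k-1},t_k]$ we have $S(T)\ge\sqrt T/2$, and so, as $T\to\infty$,
\begin{equation}\label{negl}
t_{k-2}+\tau_{k-1}+\tau_k+N_{k-1}+N_k+\log T=o(S(T)).
\end{equation}

\smallskip\noindent\textbf{Step 2: the vectors.}
Let $\Omega=\prod_{k\ge1}(Y_k\times Y_k)$, and let $\mathbb P$ be the product of the normalized restrictions of the measures $\mu_k$. Fix $v_0\in\Lambda_1$. For $\omega=(x_k^-,x_k^+)_k\in\Omega$, use (H3) to choose $v_k\in\Lambda_k$ with
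\begin{align*}
d(g^tv_k,g^tv_{k-1})&\le e_k&&(|t|\le t_{k-1}),\\
d(g^{\pm t}v_k,g^{\pm(t-s_k)}x_k^\pm)&\le e_k&&(s_k\le t\le t_k).
\end{align*}
These are closed conditions on compact sets, so $v_k$ can be chosen to be a Borel function of $\omega$. The vectors $v_k$ converge to a vector $v(\omega)$, and
\begin{equation}\label{shadow}
d(g^{\pm t}v(\omega),g^{\pm(t-s_k)}x_k^\pm)\le\rho/4\qquad(s_k\le t\le t_k).
\end{equation}

\smallskip\noindent\textbf{Step 3: their exponents.}
The functions $t\mapsto u(g^tv_k)$ converge locally uniformly to a bounded solution $u_\omega$ of the Riccati equation $u'+u^2+K=0$ along $\gamma_{v(\omega)}$. For $s_k\le t\le t_k$, the value $u_\omega(\pm t)$ is within $\varepsilon_k$ of $u(g^{\pm(t-s_k)}x_k^\pm)$. By~\eqref{birk} and~\eqref{negl},
\begin{equation}\label{integral}
\max_{|t|\le T}\Big|\int_0^tu_\omega-S(t)\Big|=o(S(T)),
\end{equation}
uniformly in $\omega$. In particular the positive Jacobi field $\exp\int_0^tu_\omega$ tends to $0$ as $t\to-\infty$. By the characterization in Section~\ref{ss:erg}, $u_\omega(t)=u(g^tv(\omega))$. Hence $v(\omega)\in\cL(\alpha)$.

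\smallskip\noindent\textbf{Step 4: entropy.}
Let $y\in T^1M$ and $T\in[t_{k-1},t_k]$. Put $\ell_{k-1}=t_{k-1}-s_{k-1}$ and $\ell_k=\max(T-s_k,0)$. By~\eqref{negl}, $\chi_{k-1}\ell_{k-1}+\chi_k\ell_k=(1-o(1))S(T)$. Suppose that $v(\omega)\in B^+_T(y,\rho/2)$. By~\eqref{shadow},
\[
x_i^+\in B^+_{\ell_i}(g^{s_i}y,\rho)\qquad\text{for those $i\in\{k-1,k\}$ with $\ell_i>0$.}
\]
By~\eqref{bk} and~\eqref{negl}, this condition has probability at most
\[
4\exp\sum_{i=k-1}^k\big(N_i-(h_i-\varepsilon_i)\ell_i\big)\le e^{-(D-o(1))S(T)},
\]
uniformly in $y$. Since $S(T)/T\to\alpha$, the entropy distribution principle~\cite{TV} gives $h(\cL(\alpha))\ge\alpha D$.

The same argument in backward time gives a condition on $x_{k-1}^-$ and $x_k^-$, which is independent of the first. Therefore
\begin{equation}\label{two}
\mathbb P\big\{d(g^tv(\omega),g^ty)\le\rho/2\text{ for }|t|\le T\big\}\le e^{-2(D-o(1))S(T)}.
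\end{equation}

\smallskip\noindent\textbf{Step 5: dimension.}
Let $\sigma$ be the image of $\mathbb P\times\operatorname{Leb}|_{[0,\rho/4]}$ under the map $(\omega,s)\mapsto g^sv(\omega)$. This measure is carried by $\cL(\alpha)$. Fix $\varepsilon>0$, and for small $r$ define $T$ by $r=e^{-(1+\varepsilon)S(T)}$.

By~\eqref{integral} and~\eqref{negl}, Lemma~\ref{gron} applies to $g^sv(\omega)$ in both time directions, with $\Theta$ and $\eta^{-1}$ of size $e^{o(S(T))}$ and $\eta\le\rho/4$. So if $r$ is small and $g^sv(\omega)\in B(y,r)$, part~(b) of that lemma gives $d(g^{t+s}v(\omega),g^ty)\le\rho/4$ for $|t|\le T$. As $s\le\rho/4$, the point $\omega$ belongs to the event in~\eqref{two}. For each $\omega$, the set of $s$ with $g^sv(\omega)\in B(y,r)$ has measure at most $2r$. Hence
\[
\sigma(B(y,r))\le2r\cdot r^{2(D-o(1))/(1+\varepsilon)},
\]
uniformly in $y$. The mass distribution principle gives $\dH\cL(\alpha)\ge1+2D/(1+\varepsilon)$, and $\varepsilon$ is arbitrary.
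\end{proof}

\section{Dimension and entropy of the level sets}\label{s:6}

We first convert the count of Section~\ref{s:3} into upper bounds.

\begin{proposition}\label{upper}
Let $\alpha\ge0$ and $\cL(\alpha)\ne\emptyset$. Then $h(\cL(\alpha))\le H(\alpha)$. If $\alpha>0$, then $\dP\cL(\alpha)\le1+2H(\alpha)/\alpha$.
\end{proposition}

\begin{proof}
Fix $\delta>0$. Let $Z_n$ be the set of $v$ such that $\gamma_v|_{[0,T]}$ and $\gamma_v|_{[-T,T]}$ are $\delta$-tempered for all $T\ge n$. Then $\cL(\alpha)\subset\bigcup_nZ_n$.

For fixed $\eta$ and $T\ge n$, Lemma~\ref{cover} covers $Z_n$ by $CT^2\eta^{-5}\#\cA(\delta,T)$ sets of $d_T$-diameter at most $\eta$. So $h(Z_n)\le H_\delta$. Entropy is countably stable, and letting $\delta\to0$ proves the first claim.

Now let $\alpha>0$, and apply Lemma~\ref{cover} to $g^{-T}Z_n$ with time $2T$ and $\eta=e^{-6\delta T}$. This divides $Z_n$ into at most $CT^2e^{30\delta T}\#\cA(\delta,2T)$ pieces. By Lemma~\ref{thin}, each piece lies within $Ce^{-\alpha(T-1)}$ of an orbit segment of length $2$. It is therefore covered by $Ce^{\alpha T}$ balls of radius $Ce^{-\alpha(T-1)}$. Thus the upper box dimension of $Z_n$ is at most $1+(2H_\delta+30\delta)/\alpha$. This bounds the packing dimension of $\bigcup_nZ_n$, and we let $\delta\to0$.
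\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\alpha\in[\underline\chi,\overline\chi]$. Proposition~\ref{count} and~\eqref{dual} give $H(\alpha)\le\cE(\alpha)$. By Proposition~\ref{upper}, this proves the upper bounds for entropy and packing dimension. As $\dH\le\dP$, it remains to prove nonemptiness and the lower bounds for entropy and Hausdorff dimension.

\smallskip\noindent\textbf{Case $\alpha>0$.}
Theorem~\ref{horse}(ii) provides measures as in Proposition~\ref{bridge} with $D=\cE(\alpha)/\alpha$, and that proposition gives all three assertions.

\smallskip\noindent\textbf{Case $\alpha=\underline\chi=0$.}
Here $\cE(0)=0$, so we need only show that $\dH\cL(0)=3$. Let $m$ be the Liouville measure. If $\chi(m)=0$, then $\cL(0)$ has full volume and we are done. Otherwise $\cC$ contains $(0,0)$ and, by Pesin's formula, $(\chi(m),\chi(m))$. By convexity, $\cE(\beta)=\beta$ for $0\le\beta\le\chi(m)$. Apply Theorem~\ref{horse}(ii) at the exponent $1/k$ with $\varepsilon=1/k^2$, for all large $k$. We obtain ergodic measures on horseshoes with $\chi_k\to0$ and $h_k/\chi_k\to1$. Proposition~\ref{bridge} with $D=1$ gives $\dH\cL(0)=3$.
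\end{proof}

We can also justify the remarks in the introduction about other values of $\alpha$. If $v\in\cL(\alpha)$, any limit $\mu$ of the empirical measures of $v$ has $\chi(\mu)\ge\alpha$, with equality when $F^u$ is continuous. So $\cL(\alpha)$ is empty for $\alpha>\overline\chi$, and in the continuous case also for $\alpha<\underline\chi$. In general, if $0\le\alpha<\underline\chi$, Proposition~\ref{count} gives $H(\alpha)\le0$. By Proposition~\ref{upper}, $\cL(\alpha)$ then has zero entropy, and packing dimension at most one if $\alpha>0$.

\begin{proof}[Proof of Corollary~\ref{cor}]
Here $F^u$ is continuous, $\underline\chi=0$, and $\cE(\alpha)=\alpha$ on $[0,\alpha_1]$ by~\cite[Theorem 1.6]{BG}. So Theorem~\ref{main} gives dimension $3$ on this interval.

Conversely, suppose that $\alpha>0$ and $\dH\cL(\alpha)=3$. Then $\alpha\le\overline\chi$ and $\cE(\alpha)=\alpha$. Since $\chi$ is continuous and entropy is upper semicontinuous~\cite{New}, some invariant measure $\mu$ has $h(\mu)=\chi(\mu)=\alpha$. By Ruelle's inequality, almost all of its ergodic components satisfy $h=\chi$. Burns, Buzzi, Fisher and Sawyer~\cite{BBFS} showed that an ergodic measure with this property is either the normalized Liouville measure on the rank 1 set or is supported on the complement of that set. The exponents in these two cases are $\alpha_1$ and $0$, so $\alpha\le\alpha_1$.
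\end{proof}

\begin{thebibliography}{99}

\bibitem{Ano} D.~V.~Anosov, \emph{Extension of zero-dimensional hyperbolic sets to locally maximal ones}, Sb. Math. \textbf{201} (2010).

\bibitem{BBB} W.~Ballmann, M.~Brin, and K.~Burns, \emph{On surfaces with no conjugate points}, J. Differential Geom. \textbf{25} (1987).

\bibitem{BD} L.~Barreira and P.~Doutor, \emph{Birkhoff averages for hyperbolic flows: variational principles and applications}, J. Statist. Phys. \textbf{115} (2004).

\bibitem{BP} L.~Barreira and Ya.~Pesin, \emph{Nonuniform Hyperbolicity}, Cambridge University Press, 2007.

\bibitem{Bow72} R.~Bowen, \emph{Periodic orbits for hyperbolic flows}, Amer. J. Math. \textbf{94} (1972).

\bibitem{Bow73} R.~Bowen, \emph{Topological entropy for noncompact sets}, Trans. Amer. Math. Soc. \textbf{184} (1973).

\bibitem{BR} R.~Bowen and D.~Ruelle, \emph{The ergodic theory of Axiom A flows}, Invent. Math. \textbf{29} (1975).

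\bibitem{BK} M.~Brin and A.~Katok, \emph{On local entropy}, Lecture Notes in Math. \textbf{1007}, Springer, 1983.

\bibitem{BBFS} K.~Burns, J.~Buzzi, T.~Fisher, and N.~Sawyer, \emph{Phase transitions for the geodesic flow of a rank one surface with nonpositive curvature}, arXiv:2101.01823.

\bibitem{BG} K.~Burns and K.~Gelfert, \emph{Thermodynamics for geodesic flows of rank 1 surfaces}, arXiv:1106.0053 (2011), whose numbering we follow. Published as \emph{Lyapunov spectrum for geodesic flows of rank 1 surfaces}, Discrete Contin. Dyn. Syst. \textbf{34} (2014).

\bibitem{BCS} J.~Buzzi, S.~Crovisier, and O.~Sarig, \emph{Measures of maximal entropy for surface diffeomorphisms}, Ann. of Math. \textbf{195} (2022).

\bibitem{CKW} V.~Climenhaga, G.~Knieper, and K.~War, \emph{Uniqueness of the measure of maximal entropy for geodesic flows on certain manifolds without conjugate points}, Adv. Math. \textbf{376} (2021).

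\bibitem{Ebe72} P.~Eberlein, \emph{Geodesic flow in certain manifolds without conjugate points}, Trans. Amer. Math. Soc. \textbf{167} (1972).

\bibitem{Ebe73} P.~Eberlein, \emph{When is a geodesic flow of Anosov type? I}, J. Differential Geom. \textbf{8} (1973).

\bibitem{Gel} K.~Gelfert, \emph{Non-hyperbolic behavior of geodesic flows of rank 1 surfaces}, Discrete Contin. Dyn. Syst. \textbf{39} (2019); arXiv:1808.00781.

\bibitem{GR} K.~Gelfert and M.~Rams, \emph{The Lyapunov spectrum of some parabolic systems}, Ergodic Theory Dynam. Systems \textbf{29} (2009).

\bibitem{GH} \'E.~Ghys and P.~de la Harpe (eds.), \emph{Sur les groupes hyperboliques d'apr\`es Mikhael Gromov}, Birkh\"auser, 1990.

\bibitem{GKOS} E.~Glasmachers, G.~Knieper, C.~Ogouyandjou, and J.~P.~Schr\"oder, \emph{Topological entropy of minimal geodesics and volume growth on surfaces}, J. Mod. Dyn. \textbf{8} (2014).

\bibitem{Gre} L.~W.~Green, \emph{Surfaces without conjugate points}, Trans. Amer. Math. Soc. \textbf{76} (1954).

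\bibitem{Kat} A.~Katok, \emph{Entropy and closed geodesics}, Ergodic Theory Dynam. Systems \textbf{2} (1982).

\bibitem{KH} A.~Katok and B.~Hasselblatt, \emph{Introduction to the Modern Theory of Dynamical Systems}, with a supplement by A.~Katok and L.~Mendoza, Cambridge University Press, 1995.

\bibitem{LY} Z.~Lian and L.-S.~Young, \emph{Lyapunov exponents, periodic orbits, and horseshoes for semiflows on Hilbert spaces}, J. Amer. Math. Soc. \textbf{25} (2012).

\bibitem{LOP} Y.~Lima, D.~Obata, and M.~Poletti, \emph{Uniqueness of the measure of maximal entropy for geodesic flows on surfaces}, arXiv:2511.22022.

\bibitem{Mor} H.~M.~Morse, \emph{A fundamental class of geodesics on any closed surface of genus greater than one}, Trans. Amer. Math. Soc. \textbf{26} (1924).

\bibitem{New} S.~Newhouse, \emph{Continuity properties of entropy}, Ann. of Math. \textbf{129} (1989).

\bibitem{PT} J.~Palis and F.~Takens, \emph{Hyperbolicity and Sensitive Chaotic Dynamics at Homoclinic Bifurcations}, Cambridge University Press, 1993.

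\bibitem{PW} K.~Park and T.~Wang, \emph{Multifractal analysis of geodesic flows on surfaces without focal points}, arXiv:2104.01044.

\bibitem{PS} Ya.~Pesin and V.~Sadovskaya, \emph{Multifractal analysis of conformal Axiom A flows}, Comm. Math. Phys. \textbf{216} (2001).

\bibitem{RRW} F.~Rodriguez Hertz, J.~Rodriguez Hertz, and W.~Wu, \emph{Ergodicity of the geodesic flow on nonpositively curved surfaces}, arXiv:2610.27697.

\bibitem{TV} F.~Takens and E.~Verbitskiy, \emph{On the variational principle for the topological entropy of certain non-compact sets}, Ergodic Theory Dynam. Systems \textbf{23} (2003).

\bibitem{Wal} P.~Walters, \emph{An Introduction to Ergodic Theory}, Springer, 1982.

\end{thebibliography}

\end{document}
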